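\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of Eigenvalue Absorption at Zero Energy in Many--Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Gridnev's theorem: an $N$--particle eigenvalue that reaches zero energy remains an eigenvalue there, provided that $N \geq 3$, no subsystem has a bound state with $E \leq 0$ and no pair is at critical coupling. The proof uses one partition of unity and one weighted estimate. It covers excited states and potentials of either sign.
\end{abstract}

\section{Introduction}\label{sec:1}

In \cite{grid} Gridnev showed that a system of $N \geq 3$ particles acquires a square integrable zero energy state whenever one of its eigenvalues rises to zero, as long as the subsystems have no bound states with $E \leq 0$ and the pairs have no zero energy resonances. His proof combines an iterated resolvent equation, bounds on integral kernels in momentum space, a no--clustering theorem and the results on spreading sequences from \cite{grid3}. Our purpose is to prove the same statement (Theorems~\ref{th:1}, \ref{th:2} below) without any of these tools.

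The closest earlier work is that of Barth, Bitter and Vugalter \cite{bbv}. They gave a variational proof for non--negative Hamiltonians, which is the situation of Theorem~\ref{th:2}, and also obtained decay rates. From them we take the idea of combining a Hardy inequality at infinity with a power weight in Agmon's identity \cite{agmon}. (A related operator inequality was used for atoms in \cite{bfls}.) The many--body difficulty lies in the Hardy inequality. In \cite{bbv} it is derived by cutting out a hierarchy of cones around the cluster configurations, using a pointwise fall--off of the potentials.

Here we get it in a single step, by asking of every pair whether it is near or far on one fixed length scale. If all pairs are far, the system is almost free. If the near pairs connect all particles, the configuration lies in a bounded set. In every other case some pair is confined, and this costs a fixed amount of kinetic energy. Partitions of unity built as products over pairs appear in \cite{fhhs}, and cutoffs whose localization error is a small multiple of the Hardy potential go back to Vugal'ter and Zhislin \cite{vz}. The simplification comes from using the two together. It removes the cones and the pointwise conditions, and the HVZ theorem is not needed either.

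The Hamiltonian is that of \cite{grid},
\begin{equation}\label{hami}
H(\lambda) = H_0 + \lambda \sum_{1 \leq i<j \leq N} V_{ij}(r_i - r_j) , \qquad \lambda \geq 0 ,
\end{equation}
with $r_i \in \mathbb{R}^3$, arbitrary masses and real $V_{ij} \in L^1(\mathbb{R}^3) \cap L^2(\mathbb{R}^3)$. In particular, $V_{ij} \in L^{3/2}(\mathbb{R}^3)$. The Jacobi coordinates $\xi \in \mathbb{R}^{3N-3}$ are scaled so that the kinetic energy of relative motion is $H_0 = -\Delta_\xi$, and we put
\begin{equation}
\rho := (1+|\xi|^2)^{1/2} .
\end{equation}
By Kato's theorem \cite{reed} $H(\lambda)$ is self--adjoint on $D(H_0)$ and bounded below, and its form domain is the Sobolev space $\mathcal{H}^1$. Expressions $(f,Af)$ and operator inequalities refer to quadratic forms on $\mathcal{H}^1$, and $A \ngeqq 0$ is the negation of $A \geq 0$. A \textit{subsystem} is a set $S$ of at least 2 and at most $N-1$ particles. Its Hamiltonian, formed as in (\ref{hami}), is denoted by $H^S(\lambda)$.

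\begin{definition}
The operator $H(\lambda)$ is at critical coupling if $H(\lambda) \geq 0$, while $H(\lambda') \ngeqq 0$ for all $\lambda' > \lambda$. The same term applies to subsystems.
\end{definition}

\begin{definition}
A number $\mu > 0$ is admissible if $H^S(\mu) \geq 0$ for every subsystem $S$.
\end{definition}

The first definition is Definition~1 of \cite{grid}. We shall repeatedly use the identity
\begin{equation}\label{conv}
H(\lambda) = (1 - \lambda/\mu) H_0 + (\lambda/\mu) H(\mu) ,
\end{equation}
which shows, in particular, that $H(\mu) \geq 0$ implies $H(\lambda) \geq 0$ for $0 \leq \lambda \leq \mu$. Apart from Kato's theorem we rely only on the following textbook facts \cite{reed,loss}.
\begin{itemize}
\item \textit{Hardy's inequality.} In $\mathbb{R}^d$, $d \geq 3$, one has $-\Delta \geq \frac14 (d-2)^2 |x|^{-2}$.
\item \textit{Sobolev's inequality} (combined with H\"older's). In $\mathbb{R}^3$ one has $|u| \leq c \|u\|_{3/2} (-\Delta)$ for all $u \in L^{3/2}$, with a universal constant $c$.
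\item \textit{Rellich's criterion.} If $\|\nabla f_n\|$ and $\|\rho^{1/2} f_n\|$ are bounded, then $f_n$ has a subsequence converging in $L^2$.
\item \textit{Weyl's theorem.} A relatively compact perturbation does not change the essential spectrum. This applies to adding a real $u \in L^2(\mathbb{R}^3)$ to $-\Delta$ in $\mathbb{R}^3$, and to adding a bounded real function that vanishes at infinity to $H(\lambda)$.
\end{itemize}

\section{Main Result}\label{sec:2}

Fix a coupling constant $\lambda_{cr}$ and consider two requirements.
\begin{itemize}
\item[R1] There are $\lambda_n \to \lambda_{cr}$, negative numbers $E_n \to 0$ and normalized $\psi_n \in D(H_0)$ with $H(\lambda_n)\psi_n = E_n \psi_n$.
\item[R2] For no subsystem $S$ does $H^S(\lambda_{cr})$ have an eigenvalue $E \leq 0$, and for no pair $S$ is $H^S(\lambda_{cr})$ at critical coupling.
\end{itemize}

\begin{theorem}\label{th:1}
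Let $N \geq 3$ and let R1, R2 hold. Then $H(\lambda_{cr})\psi_0 = 0$ for some normalized $\psi_0 \in D(H_0)$, which is the norm limit of a subsequence of $\psi_n$.
\end{theorem}

This contains Theorem~1 of \cite{grid}. The further assumptions made there, on the essential spectrum and on the subsystems of $H(\lambda_n)$, are not required. The second theorem of \cite{grid} comes out of the same argument.

\begin{theorem}\label{th:2}
Let $N \geq 3$ and let R2 hold. If $H(\lambda_{cr})$ is at critical coupling, then zero is an eigenvalue of $H(\lambda_{cr})$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th:1}, \ref{th:2}]
Lemma~\ref{lem:2} below supplies an admissible $\mu > \lambda_{cr}$. Theorem~\ref{th:1} is then Lemma~\ref{lem:1}(a) with $E = 0$. In the setting of Theorem~\ref{th:2}, Lemma~\ref{lem:1}(b) gives an eigenvalue $E \leq 0$ of $H(\lambda_{cr})$, and $H(\lambda_{cr}) \geq 0$ forces $E = 0$.
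\end{proof}

The first lemma assumes neither R1 nor R2.

\begin{lemma}\label{lem:1}
Let $N \geq 3$ and let some $\mu > \lambda_{cr}$ be admissible.
\begin{itemize}
\item[(a)] Suppose that $H(\lambda_n)\psi_n = E_n\psi_n$, where $\lambda_n \to \lambda_{cr}$, $E_n \leq 0$ and $\|\psi_n\| = 1$. Then along a subsequence $E_n \to E \leq 0$ and $\psi_n \to \psi_0$ in norm, where $\psi_0 \in D(H_0)$ and $H(\lambda_{cr})\psi_0 = E\psi_0$.
\item[(b)] If $H(\lambda) \ngeqq 0$ for all $\lambda > \lambda_{cr}$, then $H(\lambda_{cr})$ has an eigenvalue $E \leq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\Lambda \in (\lambda_{cr}, \mu)$. By Theorem~\ref{th:3}, which is proved in the Appendix independently of this section, there is $C > 0$ such that
\begin{equation}\label{key}
H(\lambda) \geq 3\rho^{-2} - C\rho^{-4} \qquad (0 \leq \lambda \leq \Lambda) .
\end{equation}

(a) We may assume that $\lambda_n \leq \Lambda$ for all $n$. For $M > 1$ the weight $w := \min(\rho, M)^{3/2}$ is bounded and Lipschitz, and it satisfies $|\nabla w| \leq \frac32 \rho^{-1} w$ and $w \leq \rho^2$. Take the scalar product of the eigenvalue equation with $w^2\psi_n \in \mathcal{H}^1$. Since
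\[
\mathrm{Re}\, \bigl(\nabla (w^2\psi_n), \nabla\psi_n\bigr) = \|\nabla(w\psi_n)\|^2 - \|\psi_n \nabla w\|^2 ,
\]
the real part gives
\begin{equation}\label{agm}
\fl \bigl(w\psi_n, H(\lambda_n) w\psi_n\bigr) = E_n \|w\psi_n\|^2 + \|\psi_n \nabla w\|^2 \leq \frac94 \|\rho^{-1} w\psi_n\|^2 .
\end{equation}
Bounding the left--hand side from below by (\ref{key}), we find
\begin{equation}
\frac34 \|\rho^{-1} w\psi_n\|^2 \leq C \|\rho^{-2} w\psi_n\|^2 \leq C .
\end{equation}
As $M \to \infty$, monotone convergence yields $\|\rho^{1/2}\psi_n\|^2 \leq 4C/3$.

Next, choose $b_0 \geq 0$ with $H(\mu) \geq -b_0$. By (\ref{conv})
\begin{equation}
0 \geq E_n \geq (1 - \Lambda/\mu) \|\nabla\psi_n\|^2 - b_0 ,
\end{equation}
so $E_n$ and $\|\nabla\psi_n\|$ are bounded as well. By Rellich's criterion there is a subsequence along which $\psi_n \to \psi_0$ in norm and $E_n \to E \leq 0$. In particular, $\|\psi_0\| = 1$. For every $g \in D(H_0)$
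\begin{equation}
\bigl(\psi_0, [H(\lambda_{cr}) - E] g\bigr) = \lim \bigl(\psi_n, [H(\lambda_n) - E_n] g\bigr) = 0 .
\end{equation}
Self--adjointness now gives $\psi_0 \in D(H_0)$ and $H(\lambda_{cr})\psi_0 = E\psi_0$.

(b) Take $\lambda_n \in (\lambda_{cr}, \Lambda]$ tending to $\lambda_{cr}$. By (\ref{key}) we have $H(\lambda_n) + C\rho^{-4} \geq 0$, so by Weyl's theorem $H(\lambda_n)$ has no negative essential spectrum. Since $H(\lambda_n) \ngeqq 0$, it has a negative eigenvalue, and (a) applies.
\end{proof}

\begin{lemma}\label{lem:2}
If $N \geq 3$ and R2 holds, then some $\mu > \lambda_{cr}$ is admissible.
\end{lemma}

\begin{proof}
We claim that for every subsystem $S$ there is $\mu_S > \lambda_{cr}$ with $H^S(\mu_S) \geq 0$. By (\ref{conv}) the smallest of the numbers $\mu_S$ is then admissible. We use induction on the size of $S$ (a similar reduction occurs in the proof of Theorem~2 in \cite{grid}).

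If $S$ is a pair, then $H^S(\lambda_{cr})$ has no negative essential spectrum by Weyl's theorem and no negative eigenvalues by R2. Thus $H^S(\lambda_{cr}) \geq 0$, and $\mu_S$ exists because the pair is not at critical coupling.

Let $S$ contain at least three particles, and let the claim hold for all smaller subsystems. Regard $S$ as a system in its own right. The minimum of $\mu_{S'}$ over its subsystems $S'$ exceeds $\lambda_{cr}$ and is admissible for $S$. If $\mu_S$ did not exist, Lemma~\ref{lem:1}(b) applied to $S$ would produce an eigenvalue $E \leq 0$ of $H^S(\lambda_{cr})$, which R2 forbids.
\end{proof}

\appendix
\section{The Many--Particle Hardy Inequality}\label{sec:3}

It remains to establish (\ref{key}).

\begin{theorem}\label{th:3}
Let $N \geq 3$, let $\mu$ be admissible and let $0 < \Lambda < \mu$. Then there is $C > 0$ such that $H(\lambda) \geq 3\rho^{-2} - C\rho^{-4}$ for all $\lambda \in [0, \Lambda]$.
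\end{theorem}

\begin{proof}
Since $3N - 3 \geq 6$, Hardy's inequality gives
\begin{equation}\label{free}
H_0 \geq 4\rho^{-2} .
\end{equation}
This settles $\lambda = 0$. Because $H(\lambda)$ is affine in $\lambda$, it suffices to treat $\lambda = \Lambda$. Put $\epsilon := (1 - \Lambda/\mu)/4$, so that $0 < \epsilon < 1/4$.

\textit{The cutoffs.} For each pair $\tau = \{i,j\}$ an orthogonal change of Jacobi coordinates makes the first coordinate $x_\tau \in \mathbb{R}^3$ a multiple of $r_i - r_j$. We write $V_{ij}(r_i - r_j) = v_\tau(x_\tau)$. The inequalities of Hardy and Sobolev in the variable $x_\tau$ give
\begin{equation}\label{pair}
|x_\tau|^{-2} \leq 4H_0 , \qquad |u(x_\tau)| \leq c \|u\|_{3/2} H_0 .
\end{equation}
For $L > 1$ define the Lipschitz functions
\begin{equation}
\theta_\tau := \left\{
\begin{array}{ll}
0 & \textrm{if } |x_\tau| \leq L , \\
(\pi/2) \ln(|x_\tau|/L) / \ln L \quad & \textrm{if } L < |x_\tau| < L^2 , \\
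\pi/2 & \textrm{if } |x_\tau| \geq L^2 .
\end{array} \right.
\end{equation}
They satisfy $|\nabla\theta_\tau| \leq \pi/(2|x_\tau| \ln L)$. Let $u_\tau$ be the tail of $|v_\tau|$, equal to $|v_\tau|$ for $|x_\tau| > L$ and to zero elsewhere. Its norm in $L^{3/2}(\mathbb{R}^3)$ tends to zero as $L \to \infty$. By (\ref{pair}) we can therefore fix $L$ so large that
\begin{equation}\label{err}
\fl W := \sum_\tau \bigl( |\nabla\theta_\tau|^2 + \Lambda u_\tau \bigr) \leq \sum_\tau \left( \frac{\pi^2}{(\ln L)^2} + c\Lambda \|u_\tau\|_{3/2} \right) H_0 \leq \epsilon H_0 .
\end{equation}

\textit{The partition.} Let $G$ run through all sets of pairs, viewed as graphs on $\{1, \ldots, N\}$. For $f \in \mathcal{H}^1$ set
\begin{equation}
f_G := f \prod_{\tau \in G} \cos\theta_\tau \prod_{\tau \notin G} \sin\theta_\tau \in \mathcal{H}^1 .
\end{equation}
Wherever $f_G \neq 0$ we have
\begin{equation}\label{supp}
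|x_\tau| < L^2 \quad \textrm{for } \tau \in G , \qquad |x_\tau| > L \quad \textrm{for } \tau \notin G .
\end{equation}
The identities $\cos^2\theta + \sin^2\theta = 1$ and
\[
|\nabla(g\cos\theta)|^2 + |\nabla(g\sin\theta)|^2 = |\nabla g|^2 + |\nabla\theta|^2 |g|^2 ,
\]
applied once for each pair, yield the IMS formula
\begin{equation}\label{ims}
\fl \sum_G |f_G|^2 = |f|^2 , \qquad \sum_G |\nabla f_G|^2 = |\nabla f|^2 + \sum_\tau |\nabla\theta_\tau|^2 |f|^2 .
\end{equation}
Let $H_G(\lambda)$ be obtained from $H(\lambda)$ by deleting the interactions between different connected components of $G$. All interactions inside a component are kept. A deleted pair $\tau$ does not belong to $G$, so by (\ref{supp}) it satisfies $v_\tau \geq -u_\tau$ wherever $f_G \neq 0$. Hence (\ref{ims}) gives
\begin{eqnarray}
\bigl(f, H(\Lambda) f\bigr) &\geq \sum_G \bigl(f_G, H_G(\Lambda) f_G\bigr) - (f, Wf) \nonumber \\
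&\geq \sum_G \bigl(f_G, [H_G(\Lambda) - \epsilon H_0] f_G\bigr) . \label{split}
\end{eqnarray}
In the last step we used (\ref{err}) and the bound $(f, H_0 f) \leq \sum_G (f_G, H_0 f_G)$, which also follows from (\ref{ims}).

Since $\sum_G |f_G|^2 = |f|^2$, the theorem follows once we show, for each of the finitely many graphs $G$, that
\begin{equation}\label{goal}
\bigl(f_G, [H_G(\Lambda) - \epsilon H_0] f_G\bigr) \geq \bigl(f_G, [3\rho^{-2} - C\rho^{-4}] f_G\bigr)
\end{equation}
for all $C$ above a bound independent of $f$. There are three cases.

(i) \textit{$G$ has no edges.} Then $H_G(\Lambda) - \epsilon H_0 = (1-\epsilon)H_0 \geq 3\rho^{-2}$ by (\ref{free}).

(ii) \textit{$G$ has an edge $\tau$ and is disconnected.} Every component is a single particle or a subsystem. The operator $H_G(\mu)$ is the sum of the Hamiltonians $H^S(\mu)$ of these subsystems and of the kinetic energy of the relative motion of the components' centres of mass. As $\mu$ is admissible, $H_G(\mu) \geq 0$. Identity (\ref{conv}), written for $H_G$, gives $H_G(\Lambda) \geq 4\epsilon H_0$. By (\ref{pair}) and (\ref{supp}) the left--hand side of (\ref{goal}) is thus at least
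\begin{equation}
3\epsilon (f_G, H_0 f_G) \geq \frac{3\epsilon}{4} \bigl(f_G, |x_\tau|^{-2} f_G\bigr) \geq \frac{3\epsilon}{4L^4} \|f_G\|^2 .
\end{equation}
Since $3\rho^{-2} - C\rho^{-4} \leq 9/(4C)$ everywhere, (\ref{goal}) holds for $C \geq 3L^4/\epsilon$.

(iii) \textit{$G$ is connected.} Any two particles are joined by a path in $G$, so (\ref{supp}) bounds all interparticle distances. Hence $\rho \leq R$ wherever $f_G \neq 0$, with $R$ depending only on $L$, $N$ and the masses. The operator
\[
H_G(\Lambda) - \epsilon H_0 = (1-\epsilon) H\bigl(\Lambda/(1-\epsilon)\bigr)
\]
is bounded below by some $-b \leq 0$. For $1 \leq \rho \leq R$ we have $3\rho^{-2} - C\rho^{-4} \leq 3 - CR^{-4}$, so (\ref{goal}) holds for $C \geq (3+b)R^4$.
\end{proof}

\section*{References}
\begin{thebibliography}{9}

\bibitem{grid} Gridnev D K 2012 Zero energy bound states in many--particle systems \textit{J. Phys. A: Math. Theor.} \textbf{45} 395302 (arXiv:1112.0112)

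\bibitem{grid3} Gridnev D K 2012 Zero energy bound states and resonances in three--particle systems \textit{J. Phys. A: Math. Theor.} \textbf{45} 175203 (arXiv:1111.6788)

\bibitem{bbv} Barth S, Bitter A and Vugalter S 2019 Decay properties of zero--energy resonances of multi--particle Schr\"odinger operators and why the Efimov effect does not exist for systems of $N \geq 4$ particles (arXiv:1910.04139)

\bibitem{agmon} Agmon S 1982 \textit{Lectures on Exponential Decay of Solutions of Second--Order Elliptic Equations} (Princeton: Princeton University Press)

\bibitem{bfls} Bellazzini J, Frank R L, Lieb E H and Seiringer R 2014 Existence of ground states for negative ions at the binding threshold \textit{Rev. Math. Phys.} \textbf{26} 1350021 (arXiv:1301.5370)

\bibitem{fhhs} Fournais S, Hoffmann-Ostenhof M, Hoffmann-Ostenhof T and {\O}stergaard S{\o}rensen T 2002 The electron density is smooth away from the nuclei \textit{Commun. Math. Phys.} \textbf{228} 401 (arXiv:math-ph/0109020)

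\bibitem{vz} Vugal'ter S A and Zhislin G M 1982 The symmetry and Efimov's effect in systems of three--quantum particles \textit{Commun. Math. Phys.} \textbf{87} 89

\bibitem{reed} Reed M and Simon B 1975, 1978 \textit{Methods of Modern Mathematical Physics} vols 2 and 4 (New York: Academic Press)

\bibitem{loss} Lieb E H and Loss M 2001 \textit{Analysis} 2nd edn (Providence: American Mathematical Society)

\end{thebibliography}

\end{document}
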